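\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
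\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fro}[1]{\lVert#1\rVert_{\rm F}}
\newcommand{\spn}[1]{\lVert#1\rVert_{\rm sp}}
\newcommand{\lev}[1]{\lVert#1\rVert_{(\ell)}}
\newcommand{\cut}[1]{\lVert#1\rVert_{\infty\to1}}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mat}{mat}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\TBM}{TBM}

\title{Clustering sparse tensor block models\\ from the spectral threshold to the statistical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how sparse a tensor block model may be if its clusters are to be recovered within a given time. For a tensor with side lengths $n_1\ge\dots\ge n_d$ and $N$ entries, V\"alimaa and Leskel\"a proved that a spectral method is weakly consistent in a window of densities that begins at $\rho\gg N^{-1/2}$. For bounded cluster counts and every level $\ell$, we give an algorithm with running time $N^{O(\ell)}$ that lowers this threshold to a constant multiple of $(N\prod_{a\ge3}\min\{\ell,n_a\})^{-1/2}$. There is no logarithmic factor, the core tensor is unknown, the side lengths may be arbitrarily unequal, and the noise needs only two moments. Up to constants, the threshold matches a lower bound for estimators of coordinate degree $\ell$, its last level is the information-theoretic limit, and the exponent of the misclassification rate is optimal. For a growing number $r$ of clusters, we lower the density requirement from $r^{3/2}N^{-1/2}$ to $rN^{-1/2}$ and remove the upper end of the window, assuming only a variance bound. The main tool is a concentration bound for sparse hollow Gram matrices in sum-of-squares norms.
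\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A tensor block model describes an $n_1\times\dots\times n_d$ array in which the indices of each mode fall into clusters and the mean of an entry depends only on the clusters of its indices. For count data the means are typically of a small order $\rho$, called the density, and most entries are zero. The basic question is how small $\rho$ can be before the clusters can no longer be found, either at all or within a given time.

Write $N=n_1\cdots n_d$. V\"alimaa and Leskel\"a \cite[Theorem 3.1]{VL} flatten the tensor along mode $k$, delete the diagonal of the Gram matrix, trim it, and apply spectral clustering. For integer-valued sub-Poisson data with $r_k\ll n_k^{1/3}$ balanced and separated clusters, they prove weak consistency when
\begin{equation}\label{eq:VL}
 \frac{r_k^{3/2}}{\sqrt N}\vee\frac{n_k\log n_k}{N}\ \ll\ \rho\ \ll\ n_k^{-1}(N/n_k)^{-\eps}
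\end{equation}
for a constant $\eps>0$.

For equal side lengths $n$ and $d\ge3$, the threshold $n^{-d/2}$ in \eqref{eq:VL} is far above the density $n^{-(d-1)}$ at which indices begin to be isolated. Kunisky \cite{Kun} showed that, in symmetric models with uninformative marginals, functions of coordinate degree $D$ cannot detect the clusters below $n^{-d/2}D^{-(d-2)/2}$. This curve joins the two densities. It suggests that $N^{-1/2}$ is only the first point of a tradeoff between density and computation. We establish this tradeoff for general tensor block models.

\subsection{Main contributions}

Order the modes so that $n_1\ge\dots\ge n_d$, and define
\begin{equation}\label{eq:scales}
 \rho_\ell=\Big(N\prod_{a=3}^d(\ell\wedge n_a)\Big)^{-1/2},
 \qquad
 \kappa_k=\frac{N\rho}{n_k}\wedge\frac{(N\rho)^2}{n_1n_k}.
\end{equation}
The sequence $\rho_\ell$ is nonincreasing and runs from $\rho_1=N^{-1/2}$ to $\rho_\infty=\sqrt{n_1n_2}/N$. The number $\kappa_k$ is the signal-to-noise ratio of one index of mode $k$.

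First, for bounded cluster counts we give an algorithm that runs in time $N^{O(\ell)}$ and has misclassification rate at most $e^{-c\kappa_k}$ whenever
\begin{equation}\label{eq:new}
 \rho\ge C\rho_\ell\qquad\text{and}\qquad\kappa_k\gg1
\end{equation}
(Theorem~\ref{thm:main}). This holds at every level $\ell$ and for all proportions between the side lengths. In particular, the longest mode may be so long that it cannot be clustered itself.

Second, we prove three converses (Theorem~\ref{thm:lower}). Estimators of coordinate degree $\ell$ fail below $\rho_\ell/e$, all estimators fail below $\rho_\infty/e$, and the misclassification rate is at least $e^{-\kappa_k}/20$ when $\kappa_k\le\frac13\log n_k$. Together with the first result, this determines the densities at which weak and strong consistency are possible, up to constant factors.

Third, we allow the cluster counts to grow (Theorem~\ref{thm:many}). A polynomial-time method is weakly consistent whenever $r_k\ll n_k$ and
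\begin{equation}\label{eq:many}
 \rho\ \gg\ \frac{r_k}{\sqrt N}\vee\frac{r_kn_k}{N},
\end{equation}
for any real-valued noise with variance at most $\rho$. This range contains all of \eqref{eq:VL}.

\subsection{Related work}

The scale $N^{-1/2}$ appears, up to logarithmic factors, in work on hypergraphs \cite{KSX}, multilayer networks \cite{LL} and bipartite graphs \cite{BT,NST}. Its analogue for sub-Gaussian tensors appears in \cite{HLWZ}, and heteroskedastic noise is treated in \cite{ZC}. Zhou and Zhu \cite{ZZ} prove sharp injective norm bounds for sparse tensors, but the estimators they analyze come with no polynomial-time guarantee.

Tradeoffs between signal strength and time are known for rank-one problems. They were found up to logarithmic factors in \cite{RRS,WEM}, and the logarithms were removed for tensor PCA in \cite{KX,Li}. The closest result to our first theorem is due to Schmidhuber and Hastings \cite{SH}. They solve planted noisy $d$XOR on $n$ variables from $Cn^{d/2}\ell^{1-d/2}$ clauses in time $n^{O(\ell)}$, for $\ell\log n\le n^{1-\delta}$. They also give refutation certificates, a cleanup step, low-degree lower bounds and an extension to known Boolean planting laws, and they credit Mao with an earlier algorithm for small $\ell$. Thus the curve $\rho_\ell$ is known for a symmetric rank-one sign tensor. What is new here is the unknown core, the unbounded heteroskedastic noise, the dependence on unequal side lengths, and the range of levels, which extends to the statistical limit.

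\subsection{Organization}

Section~\ref{sec:model} describes the model, and Section~\ref{sec:results} states the algorithms and theorems. Section~\ref{sec:discussion} discusses their limits and the origins of the techniques. Section~\ref{sec:proofs} derives the consistency theorems from two concentration bounds. These bounds and the converses are proved in the appendices.

\section{Tensor block model}\label{sec:model}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\wedge$, $\vee$, $\sd$ for minimum, maximum and symmetric difference. The Euclidean, Frobenius and spectral norms are $\norm{\cdot}$, $\fro{\cdot}$ and $\spn{\cdot}$, and $\cut{A}$ is the maximum of $x^\top Ay$ over sign vectors $x,y$. We set $\off(A)=A-\diag(A)$. Clipping is denoted by $[x]_b=(x\wedge b)\vee(-b)$. The matricization $\mat_k\cY$ is the $n_k\times(N/n_k)$ matrix whose rows are the mode-$k$ slices of $\cY$.

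The order $d\ge2$ is fixed, $n_1\ge\dots\ge n_d$, and $M=N/n_1$. Asymptotic statements refer to a sequence of models, and $x\ll y$ means $x/y\to0$. The symbol $C_d$ denotes a constant that depends only on $d$ and may change between occurrences.

\subsection{Statistical model}

As in \cite{VL}, a sample $\cY$ from $\TBM(\rho,\cS,z_1,\dots,z_d)$ has independent entries with means
\[
 \cX_{i_1\dots i_d}=\rho\,\cS_{z_1(i_1)\dots z_d(i_d)},
\]
where $\rho>0$, the core $\cS$ lies in $[-1,1]^{r_1\times\dots\times r_d}$, and $z_a\in[r_a]^{n_a}$. Our entries may be real-valued. We put $R=r_2\cdots r_d$. The misclassification rate $\err(z_k,\hat z_k)$ is the fraction of indices at which $\hat z_k$ differs from $z_k$, minimized over permutations of the labels. An estimator is \emph{weakly consistent} if this rate tends to zero in probability, and \emph{strongly consistent} if it equals zero with probability tending to one.

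\subsection{Cluster balance and separation}

For $\alpha,\gamma\in(0,1]$, call mode $k$ \emph{$(\alpha,\gamma)$-regular} if each of its $r_k$ clusters has at least $\alpha n_k/r_k$ members and
\[
 \norm{(\mat_k\cX)_{s:}-(\mat_k\cX)_{s':}}^2\ge\gamma^2\rho^2N/n_k
 \qquad\text{whenever }z_k(s)\ne z_k(s').
\]
In terms of the balance coefficients $\alpha_a$ and the separation $\delta_k$ of \cite{VL}, this holds with $\alpha=\alpha_k$ and $\gamma^2=1\wedge(\delta_k^2\prod_{a\ne k}\alpha_a)$. The error bound in \cite{VL} depends on the same product, and in comparisons we take it to be of constant order. We require no regularity of the other modes.

\subsection{Moment conditions}

We use the following conditions on every entry $e$:
\begin{align}
 \Var(\cY_e)&\le\rho,\label{eq:var}\\
 \E|\cY_e-\cX_e|&\le\rho.\label{eq:abs}
\end{align}
Both hold for the sub-Poisson entries with dispersion parameter $\rho$ considered in \cite{VL}. In particular, they hold for Bernoulli and Poisson entries with mean at most $\rho/2$.

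\section{Main results}\label{sec:results}

\subsection{Algorithm}

Whichever mode is to be clustered, we flatten along the longest one. Let $Y=\mat_1\cY$ and $X=\mat_1\cX$. Their columns are indexed by \emph{cells} $j\in[n_2]\times\dots\times[n_d]$. We estimate
\[
 G=\frac{X^\top X}{n_1\rho^2}\in[-1,1]^{M\times M}
\]
by projecting a hollow Gram matrix onto a convex set that encodes the product structure of the cells.

Let $V$ be the disjoint union of the index sets of modes $2,\dots,d$, so that a cell is a subset of $V$ of size $d-1$. Let $\bar V$ be a disjoint copy of $V$, and write $\bar A$ for the copy of $A\subset V$. For $\ell\in[n_2]$, let $\cC_\ell$ be the set of all $M\times M$ matrices of the form
\begin{equation}\label{eq:C}
 T_{jw}=\ip{v_j,v_{\bar w}},
\end{equation}
where the $v_S$ are unit vectors, indexed by the sets $S\subset V\cup\bar V$ with $|S|\le d\ell$, such that $\ip{v_S,v_{S'}}$ depends only on $S\sd S'$. This is the sum-of-squares relaxation of the rank-one sign tensors of order $2(d-1)$. Projection onto a multiple of $\cC_\ell$ is a semidefinite program of size $N^{O(\ell)}$. We treat projections and singular vectors as exact. A Frobenius error of $1$ in a projection would not affect any proof.

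The last step of our methods is a ball-growing rule of the kind used for clustering with outliers \cite{CKMN}.

\begin{algo}[Greedy clustering]\label{alg:greedy}
The input consists of $n$ points, a count $r$ and a radius $\tau$. In round $l=1,\dots,r$, if any points remain, choose as center a remaining point that has the most remaining points within distance $2\tau$. Give label $l$ to all remaining points within distance $4\tau$ of the center, and remove them. Label any leftover points arbitrarily.
\end{algo}

For an $M\times M$ matrix $B$, let $B_{[1]}=B$. For $k\ge2$, write a cell as $j=(s,u)$, where $s=j_k$ and $u$ lists the other coordinates. Let $B_{[k]}$ be the $n_k\times(M^2/n_k)$ matrix with entry $B_{(s,u),w}$ in row $s$ and column $(u,w)$. The columns of $\mat_k\cY$ are then indexed by pairs $(i,u)$ with $i\in[n_1]$.

\begin{algo}[Hollow Gram projection at level $\ell$]\label{alg:main}
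The input is $\cY,k,\ell,\rho,r_k,R,\alpha,\gamma$. Set
\[
 \tau=\frac{\gamma^2}{11}\sqrt{\frac{\alpha}{2R}},\qquad
 \eps=\frac{\tau}{4\sqrt{r_k}},\qquad b=\frac{128}{\eps\kappa_k}.
\]
Draw independent fair bits $\sigma_1(i)$ for $i\in[n_1]$ and, if $k\ge2$, $\sigma_k(s)$ for $s\in[n_k]$. For $h=0,1$, do the following.
\begin{enumerate}
\item Let $Y^h$ be $Y$ with the rows satisfying $\sigma_1(i)=h$ set to zero. Let $\hat G^h$ be the Frobenius projection of $\off((Y^h)^\top Y^h)/(n_1\rho^2)$ onto $R^2\cC_\ell$.
\item For each of the $r_k$ leading right singular vectors $\Phi$ of $\hat G^h_{[k]}$, define $\Theta^\Phi\in\R^{N/n_k}$ by $\Theta^\Phi=\Phi/(\rho\sqrt M)$ if $k=1$, and otherwise by
\[
 \Theta^\Phi_{iu}=\frac{4\sqrt{n_k}}{N\rho^2}\,\I\{\sigma_1(i)=h\}\sum_{w:\,\sigma_k(w_k)\ne h}\Phi_{uw}Y_{iw}.
\]
\item For each $s\in[n_k]$ with $\sigma_k(s)=h$, set
\[
 \psi_s^\Phi=\sum_\omega\big[\Theta^\Phi_\omega\,(\mat_k\cY)_{s\omega}\big]_b,
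 \qquad \hat g_s=\sum_\Phi\psi^\Phi_s\,\Phi .
\]
\end{enumerate}
Return the labels $\hat z_k$ that Algorithm~\ref{alg:greedy} assigns to $\hat g_1,\dots,\hat g_{n_k}$, with count $r_k$ and radius $\tau$.
\end{algo}

Step 1 learns a subspace to a small constant accuracy. Steps 2 and 3 use independent data to locate each index in this subspace. Clipping gives exponential tails from two moments.

\subsection{Consistency}

\begin{theorem}[Consistency at every level]\label{thm:main}
Fix $r\ge1$ and $\alpha,\gamma\in(0,1]$. There are constants $C,c>0$, depending only on $d,r,\alpha,\gamma$, with the following property. Let $\cY$ be sampled from $\TBM(\rho,\cS,z_1,\dots,z_d)$ with $\rho\le1$, and assume \eqref{eq:var} and \eqref{eq:abs}. Suppose that $n_2\wedge n_k\gg1$, that $r_2,\dots,r_d$ and $r_k$ are at most $r$, and that mode $k$ is $(\alpha,\gamma)$-regular. Let $\ell\in[n_2]$ be any sequence of levels. If
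\[
 \rho\ge C\rho_\ell\qquad\text{and}\qquad\rho\gg\frac{\sqrt{n_1n_k}}{N},
\]
then Algorithm~\ref{alg:main}, which runs in time $N^{O(\ell)}$, satisfies
\[
 \Pr\big(\err(z_k,\hat z_k)\le e^{-c\kappa_k}\big)\to1 .
\]
It is therefore weakly consistent, and it is strongly consistent if $\kappa_k\ge C\log n_k$.
\end{theorem}

The second density condition is equivalent to $\kappa_k\gg1$. For $k\ge2$ there is no condition on $r_1$, so the longest mode need not have any cluster structure.

\begin{example}[Equal side lengths]
Let $n_1=\dots=n_d=n$ and $d\ge3$. Then $\rho_\ell=n^{-d/2}\ell^{-(d-2)/2}$, which is the curve in \cite{Kun}. Any fixed multiple of $n^{-d/2}$, however small, allows strong consistency in polynomial time. For $0<\delta<1$, the density $n^{-d/2-\delta(d-2)/2}$ allows it in time $\exp(O(n^\delta\log n))$. At $\ell=n$, weak consistency holds as soon as $\rho\gg n^{-(d-1)}$.
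\end{example}

\begin{example}[Many layers]
Consider a directed network with $n$ nodes and $t\ge n$ layers, each with its own connectivity matrix. Then $\rho_\ell=1/(n\sqrt{t\ell})$, and at the last level the nodes can be clustered when $\rho\gg t^{-1/2}n^{-3/2}$. If $t\gg n$, this includes densities at which almost every layer is empty.
\end{example}

\subsection{Lower bounds}

Let $x_a\in\{\pm1\}^{n_a}$, $a\in[d]$, be independent and uniform. For $e=(i_1,\dots,i_d)$ put $x_e=\prod_ax_a(i_a)$ and
\begin{equation}\label{eq:hard}
 \cY_e=\beta_e\xi_ex_e,
\end{equation}
where $\beta_e$ is Bernoulli with mean $\rho/2$, $\xi_e$ is a sign with mean $1/2$, and all these variables are independent. Given the $x_a$, this is a tensor block model with two clusters per mode and core entries $\pm1/4$. It satisfies \eqref{eq:var} and \eqref{eq:abs}, and it is integer-valued and sub-Poisson. If $n_k\gg1$, then mode $k$ is $(\frac12,\frac12)$-regular with probability tending to one.

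A function of $\cY$ has \emph{coordinate degree} at most $D$ if it is a sum of functions that each depend on at most $D$ entries.

\begin{theorem}[Lower bounds]\label{thm:lower}
Consider \eqref{eq:hard} with $\rho\le1$ and $2\le n_k\to\infty$.
\begin{enumerate}[(i)]
\item If $\rho\le\rho_D/e$, then every $f$ of coordinate degree at most $D$ satisfies
\[
 \big(\E[f(\cY)\,x_k(s)x_k(s')]\big)^2\le\frac4{n_k}\,\E f(\cY)^2\qquad\text{for all }s\ne s'.
\]
\item If $\rho\le\rho_\infty/e$, then $\err(z_k,\hat z_k)\to\frac12$ in probability for every estimator.
\item If $\kappa_k\le\frac13\log n_k$, then $\Pr(\err(z_k,\hat z_k)\ge e^{-\kappa_k}/20)\to1$ for every estimator.
\end{enumerate}
\end{theorem}

Hence the conditions of Theorem~\ref{thm:main} at level $\ell=n_2$ are necessary for weak and for strong consistency, apart from the value of $C$.

\subsection{Many clusters}

With no bound on the cluster counts, we use a simpler projection.

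\begin{algo}\label{alg:many}
Project $\off((\mat_k\cY)(\mat_k\cY)^\top)\,n_k/(N\rho^2)$ onto the set of positive semidefinite matrices with diagonal entries at most $1$. Apply Algorithm~\ref{alg:greedy} to the rows of the result, with count $r_k$ and radius $\tau=\frac{\gamma^2}{11}\sqrt{\alpha n_k/(2r_k)}$.
\end{algo}

\begin{theorem}[Many clusters]\label{thm:many}
Let $\cY$ be sampled from $\TBM(\rho,\cS,z_1,\dots,z_d)$ with arbitrary dimensions, cluster counts and density. Assume only \eqref{eq:var} and that mode $k$ is $(\alpha,\gamma)$-regular. Algorithm~\ref{alg:many} runs in polynomial time and satisfies, for a universal constant $C$,
\[
 \E\err(z_k,\hat z_k)\le\frac{Cr_k}{\alpha\gamma^4}\Big(\frac1{\rho\sqrt N}+\frac{n_k}{N\rho}+\frac1{n_k}\Big).
\]
For fixed $\alpha,\gamma$ it is thus weakly consistent when $r_k\ll n_k$ and \eqref{eq:many} holds.
\end{theorem}

Condition \eqref{eq:VL} forces $n_k^2\ll N$, so it implies \eqref{eq:many}. For $r_k=2$ and unrestricted other modes, \eqref{eq:many} is also necessary. To see this, put every index of the other modes in its own cluster and apply Theorem~\ref{thm:lower}(iii) to the matrix $\mat_k\cY$. The same argument shows that Theorem~\ref{thm:main} needs some bound on the other cluster counts.

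\section{Discussion}\label{sec:discussion}

\subsection{Clustering}

Parts (ii) and (iii) of Theorem~\ref{thm:lower} apply to all estimators. Part (i) applies to a restricted class and is not a lower bound on running time. It matches Theorem~\ref{thm:main} in the sense that a general function of coordinate degree $\ell$ has $N^{O(\ell)}$ terms. Our algorithm is quasi-polynomial at $\ell=\lceil\log N\rceil$, and we do not show that this density can be reached in polynomial time.

Our algorithms solve semidefinite programs and are given $\alpha$ and $\gamma$, so they are less practical than the spectral method of \cite{VL}. For growing $r_k$, Theorem~\ref{thm:many} enlarges the range of consistency, but within \eqref{eq:VL} the explicit error bound of \cite{VL} can be smaller than ours.

\subsection{Random matrix norm bounds}

Estimating a tensor by bounding a sum-of-squares norm of the noise is an idea of Barak and Moitra \cite{BM}. Theorem~\ref{thm:many} replaces trimming by Grothendieck's inequality, as Gu\'edon and Vershynin \cite{GV} did for sparse graphs. See \cite{Zhou} for a related use on Gram matrices.

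Our norm bound uses the Kikuchi matrices of \cite{WEM}, pruning as in \cite{GKM}, and the degree normalization of \cite{HKM}. Logarithms are removed by tracking which entries a closed walk has used an odd number of times and showing that few steps can cancel one of them. This idea comes from \cite{SH} and from work on the hypergraph Moore bound \cite{BKNPW,SHmoore}. We implement it by orienting a lifted graph with Hall's theorem. Together with a suitable split of the modes, this handles all side lengths and levels in one argument.

\section{Proofs}\label{sec:proofs}

\subsection{Deterministic analysis}

\begin{lemma}\label{lem:greedy}
Let $z\in[r]^n$, and let $g_1,\dots,g_n$ be vectors with $g_s=g_{s'}$ if $z(s)=z(s')$ and $\norm{g_s-g_{s'}}>10\tau$ otherwise. If $\norm{\hat g_s-g_s}\le\tau$ for all but $\nu$ indices, then Algorithm~\ref{alg:greedy} applied to $\hat g_1,\dots,\hat g_n$ has misclassification rate at most $3\nu/n$.
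\end{lemma}

\begin{proof}
Call the $\nu$ exceptional points bad and the others good. Good points of one cluster are within $2\tau$ of each other, and good points of different clusters are more than $8\tau$ apart. So a round removes good points of at most one cluster. The \emph{inner ball} of a round is the set of remaining points within $2\tau$ of its center. Call the round successful if its inner ball contains a good point. It then removes all remaining good points of that cluster. In an unsuccessful round the inner ball consists of bad points, and it is at least as large as the set of remaining good points of any one cluster. Inner balls are disjoint, so those of the unsuccessful rounds have total size at most $\nu$.

Match each cluster with the first round, if any, that removes one of its good points. Distinct clusters get distinct rounds. A cluster matched with a successful round has all its good points labeled by that round. The clusters matched with unsuccessful rounds contain at most $\nu$ good points in total. If an unmatched cluster has a good point, then all $r$ rounds took place. Each successful round exhausts a different matched cluster, so there are no more unmatched clusters than unsuccessful rounds. Hence the unmatched clusters also contain at most $\nu$ good points. Adding the bad points gives $3\nu$.
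\end{proof}

If $\hat G$ is the Frobenius projection of $H$ onto a closed convex set containing $G$, then $\ip{H-\hat G,G-\hat G}\le0$, that is,
\begin{equation}\label{eq:proj}
 \fro{\hat G-G}^2\le\ip{H-G,\hat G-G}.
\end{equation}
This leads us to the quantity $\lev{A}=\max_{T\in\cC_\ell}\ip{A,T}$.

\begin{lemma}\label{lem:C}
The set $\cC_\ell$ is compact, convex, and closed under negation and transposition, and $\lev{A}\le\sum_{j,w}|A_{jw}|$. For vectors as in \eqref{eq:C}, the matrix $(\ip{v_{\bar j},v_{\bar w}})_{j,w}$ also lies in $\cC_\ell$. Finally, $G\in R^2\cC_\ell$, and this remains true if some rows of $X$ are set to zero.
\end{lemma}

\begin{proof}
The Gram matrices of the families $(v_S)$ form a compact convex set, and $\cC_\ell\subset[-1,1]^{M\times M}$ is a linear image of it. Exchanging $V$ and $\bar V$ transposes $T$. Multiplying $v_S$ by $-1$ for each mode-$2$ element of $S\cap V$ negates $T$. For the second claim, assign the vector $v_{\bar A\sd\bar B}$ to the set $A\cup\bar B$.

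For $\zeta\in\{\pm1\}^{V\cup\bar V}$, the scalars $v_S=\prod_{x\in S}\zeta_x$ show that the matrix $(\prod_{x\in j\cup\bar w}\zeta_x)_{j,w}$ lies in $\cC_\ell$. By averaging over independent random signs, the same holds for $\zeta\in[-1,1]^{V\cup\bar V}$. So $\cC_\ell$ contains the indicators of the $R^2$ blocks on which $G$ is constant. The coefficients of $G$ on these blocks lie in $[-1,1]$.
\end{proof}

The vectors $\hat g_s$ in Algorithm~\ref{alg:main} estimate the \emph{profiles}
\[
 g_s=\frac{X_{s:}}{\rho\sqrt M}\quad(k=1),\qquad
 g_s=\frac{\sqrt{n_k}}{M}(G_{[k]})_{s:}\quad(k\ge2),
\]
which depend on $s$ only through $z_k(s)$. The first part of the next lemma adapts the separation estimate of \cite{VL}.

\begin{lemma}\label{lem:profiles}
Let mode $k$ be $(\alpha,\gamma)$-regular.
\begin{enumerate}[(i)]
\item If $z_k(s)\ne z_k(s')$, then $\norm{g_s-g_{s'}}^2\ge\alpha\gamma^4/(2R)$.
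\item Suppose that $\fro{B-G}\le\eta M$, and let $P$ be the projection onto the $r_k$ leading right singular vectors of $B_{[k]}$. Then $\norm{g_s-Pg_s}^2\le(r_k/\alpha)(4\eta^2+2\sqrt{r_k}\,\eta)$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $k=1$ the squared distance is at least $\gamma^2$. For $k\ge2$, let $X_t$ be the matrix with entries $X_{i,(t,u)}$, and put $\Delta=X_s-X_{s'}$. Keeping only the indices $t$ in the clusters of $s$ and $s'$, we get
\[
 \sum_{t\in[n_k]}\fro{\Delta^\top X_t}^2
 \ge\frac{\alpha n_k}{r_k}\big(\fro{\Delta^\top X_s}^2+\fro{\Delta^\top X_{s'}}^2\big)
 \ge\frac{\alpha n_k}{2r_k}\fro{\Delta^\top\Delta}^2
 \ge\frac{\alpha n_k}{2R}\fro{\Delta}^4,
\]
because $\Delta$ has rank at most $R/r_k$. The left side equals $N^2\rho^4\norm{g_s-g_{s'}}^2/n_k$, and $\fro{\Delta}^2\ge\gamma^2\rho^2N/n_k$.

(ii) Since $G_{[k]}$ has rank at most $r_k$, the Eckart--Young theorem gives $\fro{B_{[k]}(I-P)}\le\eta M$. Hence $\fro{G_{[k]}(I-P)}\le2\eta M$. For $k\ge2$, the average of $\norm{g_s-Pg_s}^2$ over $s$ is therefore at most $4\eta^2$. For $k=1$ this average equals $\tr(G(I-P))/M\le2\sqrt{r_1}\,\eta$. Each profile is shared by at least a fraction $\alpha/r_k$ of the indices.
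\end{proof}

\subsection{Random Gram matrices}

The following theorem is the main technical result. It needs no block structure.

\begin{theorem}\label{thm:gram}
Let $Y\in\R^{n_1\times M}$ have independent entries that satisfy \eqref{eq:var} and \eqref{eq:abs}, with means $X_{ij}\in[-\rho,\rho]$. Let $\ell\in[n_2]$ and $K=\rho/\rho_\ell\ge1$. Then
\[
 Z=\frac{\lev{\off(Y^\top Y)-X^\top X}}{n_1M^2\rho^2}
 \qquad\text{satisfies}\qquad
 \E Z\le C_dK^{-1/8}+\frac3M,\qquad\Var Z\le\frac{20}{n_2}.
\]
\end{theorem}

\begin{proof}
See Appendices~\ref{app:signs} and~\ref{app:gram}.
\end{proof}

\begin{lemma}\label{lem:cut}
If $E\in\R^{n\times m}$ has independent centered entries with variance at most $\rho$, then
\[
 \E\cut{\off(EE^\top)}\le24\rho n\sqrt{nm}+16\rho n^2 .
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:prelim}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We take $C\ge1$, so that $N\rho\ge\sqrt{n_1n_2}\gg1$. Fix $h\in\{0,1\}$.

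\medskip\noindent\textbf{The subspace.}
Let $G^h$ be defined like $G$, with the rows of $X$ satisfying $\sigma_1(i)=h$ set to zero. Given $\sigma_1$, Theorem~\ref{thm:gram} applies to $Y^h$. By \eqref{eq:proj} and Lemma~\ref{lem:C}, $\fro{\hat G^h-G^h}^2\le2R^2M^2Z$, and by Chebyshev's inequality, $Z\le C_dC^{-1/8}+o(1)$ with probability tending to one. Moreover, $\E\fro{2G^h-G}^2\le M^2/n_1$. So for any constant $\eta>0$, a large enough $C$ gives $\fro{2\hat G^h-G}\le\eta M$ with probability tending to one. Choose $\eta$ so small that Lemma~\ref{lem:profiles}(ii) yields
\begin{equation}\label{eq:A1}
 \max_s\norm{g_s-Pg_s}\le\eps,
\end{equation}
where $P$ is the projection onto the span of the vectors $\Phi$ in Step 2.

\medskip\noindent\textbf{The weights.}
Fix one such $\Phi$ and write $\Theta=\Theta^\Phi$. We claim that, with probability tending to one,
\begin{equation}\label{eq:A2}
 \Lambda:=2\rho\sum_\omega\Big(|\Theta_\omega|\wedge\frac{\Theta_\omega^2}{b}\Big)\le\eps,
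 \qquad
 \max_s\big|\ip{(\mat_k\cX)_{s:},\Theta}-\ip{g_s,\Phi}\big|\le\eps .
\end{equation}
For $k=1$ the second expression vanishes, and $\Lambda\le2/(b\rho M)\le2/(b\kappa_1)\le\eps$.

Let $k\ge2$, and let $\cG$ be generated by all the bits and by $Y^h$. Given $\cG$, the vector $\Phi$ is fixed and the rows $\Theta_{i:}$ are independent. The sum over $w$ that defines $\Theta_{iu}$ has second moment at most $\norm{\Phi_{u:}}^2(M\rho^2+\rho)$ when $\sigma_1(i)=h$. Thus
\[
 \rho\,\E[\norm{\Theta}^2\mid\cG]\le16\Big(\frac{n_k}{N\rho}+\frac{n_1n_k}{(N\rho)^2}\Big)\le\frac{32}{\kappa_k},
\]
and $\E[\Lambda\mid\cG]\le64/(b\kappa_k)=\eps/2$. Each row of $\Theta$ has $M/n_k$ entries, so
\[
 \Var(\Lambda\mid\cG)\le4\rho^2\frac{M}{n_k}\,\E[\norm{\Theta}^2\mid\cG]\le64\Big(\frac1{n_1}+\frac1{N\rho}\Big)\to0 .
\]
This proves the first bound in \eqref{eq:A2}.

The maximum in \eqref{eq:A2} involves only $r_k$ distinct quantities, so we may fix $s$. Given $\cG$, the variable $\ip{(\mat_k\cX)_{s:},\Theta}$ has variance at most
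\[
 \frac{16n_k}{N^2\rho^3}\sum_{i,w}\Big(\sum_uX_{i,(s,u)}\Phi_{uw}\Big)^2\le\frac{16}{N\rho}.
\]
Its conditional mean is
\[
 \mu=\sum_{u,w}2\,\I\{\sigma_k(w_k)\ne h\}\,\tilde g_{uw}\Phi_{uw},
 \qquad
 \tilde g_{uw}=\frac{2\sqrt{n_k}}{N\rho^2}\sum_{i:\,\sigma_1(i)=h}X_{i,(s,u)}X_{iw}.
\]
The bits $\sigma_k$ are independent of $(\tilde g,\Phi)$. The part of $\tilde g$ with a fixed value of $w_k$ has squared norm at most $4/n_k$. Hence $\E(\mu-\ip{\tilde g,\Phi})^2\le4/n_k$. Finally, $\E\tilde g=g_s$ and $\E\norm{\tilde g-g_s}^2\le1/n_1$. All three errors tend to zero, which proves \eqref{eq:A2}.

\medskip\noindent\textbf{Classification.}
Let $\cF_h$ be generated by the bits, by $Y^h$, and by the mode-$k$ slices with $\sigma_k(s)\ne h$. Let $\cA_h\in\cF_h$ be the event that \eqref{eq:A1} holds and that \eqref{eq:A2} holds for every $\Phi$. Condition on $\cF_h$, assume $\cA_h$, and take $s$ with $\sigma_k(s)=h$. The entries $(\mat_k\cY)_{s\omega}$ with $\Theta_\omega\ne0$ are still independent with their original laws. As $\rho\le1$, their first and second absolute moments are at most $2\rho$.

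Both $|x-[x]_b|$ and $[x]_b^2/b$ are at most $|x|\wedge(x^2/b)$. Therefore the mean of $\psi_s^\Phi$ is within $\Lambda\le\eps$ of $\ip{(\mat_k\cX)_{s:},\Theta}$, and its variance is at most $b\eps$. Its centered summands are bounded by $2b$. Bernstein's inequality gives
\[
 \Pr\big(|\psi_s^\Phi-\ip{g_s,\Phi}|>3\eps\mid\cF_h\big)
 \le2\exp\Big(-\frac{\eps^2/2}{b\eps+2b\eps/3}\Big)\le2e^{-\eps^2\kappa_k/500}.
\]
If none of these $r_k$ events occurs, then $\norm{\hat g_s-g_s}\le\eps+3\sqrt{r_k}\,\eps\le\tau$. Profiles of different clusters are at least $11\tau$ apart by Lemma~\ref{lem:profiles}(i). Lemma~\ref{lem:greedy} now gives
\[
 \E\big[\err(z_k,\hat z_k)\,\I\{\cA_0\cap\cA_1\}\big]\le6r_ke^{-\eps^2\kappa_k/500}.
\]
Since $\Pr(\cA_0\cap\cA_1)\to1$ and $\kappa_k\gg1$, Markov's inequality proves the error bound for any constant $c\le\eps^2/1000$. If $C>1/c$ and $\kappa_k\ge C\log n_k$, then $e^{-c\kappa_k}<1/n_k$, so no index is misclassified. \qed

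\subsection{Proof of Theorem~\ref{thm:many}}

In this proof let $n=n_k$, $m=N/n_k$, $X=\mat_k\cX$, $E=\mat_k\cY-X$ and $G=XX^\top/(m\rho^2)$. The matrix projected in Algorithm~\ref{alg:many} is $G+A+B$, where
\[
 A=\frac{\off(EE^\top)}{m\rho^2},\qquad B=\frac{\off(XE^\top+EX^\top)}{m\rho^2}-\diag(G).
\]
Grothendieck's inequality states that $|\ip{A,T}|\le2\cut{A}$ for every positive semidefinite $T$ with diagonal entries at most $1$ \cite[Fact 3.2]{GV}. Both $G$ and the projection $\hat G$ are of this kind. So \eqref{eq:proj} gives
\[
 \fro{\hat G-G}^2\le4\cut{A}+\tfrac12\fro{B}^2+\tfrac12\fro{\hat G-G}^2 .
\]
We have $\E\fro{B}^2\le2n^2/(m\rho)+n$. With Lemma~\ref{lem:cut}, this yields
\[
 \E\fro{\hat G-G}^2\le192\,n^2\Big(\frac1{\rho\sqrt N}+\frac1{m\rho}+\frac1n\Big).
\]
If $z_k(s)\ne z_k(s')$ and $\Delta=X_{s:}-X_{s':}$, then
\[
 \norm{G_{s:}-G_{s':}}^2\ge\frac{\alpha n}{r_k}\cdot\frac{\ip{\Delta,X_{s:}}^2+\ip{\Delta,X_{s':}}^2}{(m\rho^2)^2}\ge\frac{\alpha n\gamma^4}{2r_k}=(11\tau)^2 .
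\]
Apply Lemma~\ref{lem:greedy} with $\nu\le\fro{\hat G-G}^2/\tau^2$. \qed

\appendix

\section{Preliminaries}\label{app:prelim}

We use the standard symmetrization, contraction and Efron--Stein inequalities \cite{BLM}, and the following form of decoupling (compare \cite[Section 6.1]{Ver}). If $E$ has independent centered columns and $E'$ is an independent copy, then for every seminorm,
\begin{equation}\label{eq:decouple}
 \E\norm{\off(E^\top E)}\le4\,\E\norm{E^\top E'}.
\end{equation}
Indeed, let $J$ be a uniformly random set of columns, and let $E_J$ be $E$ with the other columns set to zero. Then $\off(E^\top E)$ is four times the average of $E_J^\top E_{J^c}$ over $J$. For fixed $J$, this matrix has the same law as $E_J^\top E'_{J^c}=\E[E^\top E'\mid E_J,E'_{J^c}]$. Two applications of Jensen's inequality give \eqref{eq:decouple}.

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $\zeta<\infty$ be the expectation to be bounded. For $y\in\{\pm1\}^n$ put $v_y=E'^\top y$, so that $\cut{EE'^\top}=\max_y\sum_i|\ip{E_{i:},v_y}|$. Given $E'$, each summand has mean at most $\sqrt\rho\,\norm{v_y}$. We subtract these means, symmetrize with independent signs $\epsilon_i$, and remove the absolute values by contraction. This gives
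\[
 \E\cut{EE'^\top}\le n\sqrt\rho\;\E\max_y\norm{v_y}+2\,\E\max_y\sum_i\epsilon_i\ip{E_{i:},v_y}.
\]
The last maximum equals $\sum_j|\ip{\sum_i\epsilon_iE_{i:},E'_{j:}}|$, and each of its $n$ terms has second moment at most $nm\rho^2$. Also $\norm{v_y}^2\le\fro{E'}^2+\cut{\off(E'E'^\top)}$. By \eqref{eq:decouple},
\[
 \zeta\le4n\sqrt{\rho(nm\rho+\zeta)}+8\rho n\sqrt{nm}\le12\rho n\sqrt{nm}+\tfrac12\zeta+8\rho n^2 .\qedhere
\]
\end{proof}

\section{Sparse sign matrices}\label{app:signs}

Theorem~\ref{thm:gram} will be reduced to the following case.

\begin{proposition}\label{prop:signs}
Let $\ell\in[n_2]$, $K\ge1$ and $p=K\rho_\ell$. Let $\Xi,\Xi'\in\{0,\pm1\}^{n_1\times M}$ have jointly independent, symmetrically distributed entries, each nonzero with probability at most $p$. Then
\[
 \E\lev{\Xi^\top\Xi'}\le C_d\,n_1M^2p^2\sqrt{\frac{\log(eK)}{K}} .
\]
\end{proposition}

In this appendix an \emph{item} is the position of a nonzero entry. An item $(i,j)$ of $\Xi$ has row $i$ and vertex set $j\subset V$. An item $(i,w)$ of $\Xi'$ has row $i$ and vertex set $\bar w\subset\bar V$. A \emph{pair} consists of an item of $\Xi$ and an item of $\Xi'$ in the same row. The expected number of pairs is at most $\Pi:=n_1M^2p^2$. Put
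\[
 \lambda_a=\ell\wedge n_a,\qquad t=n_2/\ell,\qquad u_*=7d^2\ell\log(et).
\]
Since $\lambda_2=\ell$, the definition of $p$ reads
\begin{equation}\label{eq:p}
 n_1p^2\prod_{a=2}^dn_a\lambda_a=K^2\ell .
\end{equation}

\subsection{Local sparsity}

For $U\subset V\cup\bar V$, let $N_i(U)$ be the number of items in row $i$, of either matrix, whose vertex set lies in $U$. Define the excess $\ex(U)=\sum_i(N_i(U)-1)_+$.

\begin{lemma}\label{lem:sparse}
There is $t_0=t_0(d)$ such that if $t\ge t_0\vee K^8$, then with probability at least $1-1/K$ we have $\ex(U)\le8|U|$ for all $U$ with $|U|\le u_*$.
\end{lemma}

\begin{proof}
Fix $U$ of size $u\in[1,u_*]$. For large $t_0$ we have $u_*\le n_2$, so $y:=(n_2/u)^{1/4}\ge1$. The variables $N_i(U)$ are independent. Each is a sum of independent indicators and has mean at most $\mu=2p\prod_{a\ge2}(u\wedge n_a)$. By \eqref{eq:p},
\[
 n_1\mu^2=4K^2\,\frac{u^2}{n_2}\prod_{a\ge3}\frac{(u\wedge n_a)^2}{n_a\lambda_a}
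 \le4t^{1/4}\Big(\frac{u_*}{\ell}\Big)^{d-2}\frac{u^2}{n_2}\le\frac{u}{y^2}.
\]
The last step uses $4t^{1/4}(u_*/\ell)^{d-2}\le(n_2/u_*)^{1/2}$, which holds for large $t_0$. In particular $y\mu\le1$. From $\Pr(N_i(U)=m)\le\mu^m/m!$ we get
\[
 \E\,y^{(N_i(U)-1)_+}\le1+\sum_{m\ge2}\frac{y^{m-1}\mu^m}{m!}\le e^{y\mu^2}.
\]
Hence $\Pr(\ex(U)>8u)\le y^{-8u}e^{u}=(eu^2/n_2^2)^u$. There are at most $(2edn_2/u)^u$ sets of size $u$. So the failure probability is at most $\sum_{u\ge1}(2e^2du_*/n_2)^u$, which is at most $t^{-1/8}\le1/K$ for large $t_0$.
\end{proof}

If $t\ge t_0\vee K^8$, let $\cB$ be the event that $\ex(U)\le10|U|$ for all $U$ with $|U|\le u_*$. Otherwise let $\cB$ be the sure event. Adding two items raises an excess by at most $2$. So the probability of $\cB^c$, given that a specified pair is present, is at most $1/K$. Since $\lev{\Xi^\top\Xi'}$ is at most the number of pairs,
\begin{equation}\label{eq:fail}
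 \E\big[\lev{\Xi^\top\Xi'}\,\I\{\cB^c\}\big]\le\Pi/K .
\end{equation}

\subsection{A Kikuchi graph}

For $I\subset\{2,\dots,d\}$ write $n_I=\prod_{a\in I}n_a$ and $\lambda_I=\prod_{a\in I}\lambda_a$. Each ratio $n_a/\lambda_a$ with $a\ge2$ lies in $[1,t]$. Assign the modes one at a time to whichever of two groups has the smaller product of ratios. This gives a partition $\{2,\dots,d\}=I\cup J$ such that $n_I/\lambda_I$ and $n_J/\lambda_J$ differ by a factor of at most $t$. By \eqref{eq:p},
\begin{equation}\label{eq:balance}
 (p\lambda_In_J)^2=K^2\,\frac{\ell}{n_1}\cdot\frac{n_J/\lambda_J}{n_I/\lambda_I}\le K^2,
 \qquad\text{and likewise}\qquad pn_I\lambda_J\le K .
\end{equation}
Here we used that mode $1$ is the longest.

Let $\ell_a=\lceil\lambda_a/2\rceil$. Let $\cL$ be the family of subsets of $V$ with $\ell_a$ elements in each mode $a\in I$ and $\ell_a-1$ elements in each mode $a\in J$. Define $\cR$ in the same way with $I$ and $J$ exchanged. Say that a cell $j$ \emph{acts on} $A\in\cL\cup\cR$ if $A\sd j$ lies in the other family. At most $\lambda_In_J$ cells act on a member of $\cL$, and at most $n_I\lambda_J$ on a member of $\cR$. Each cell acts on exactly $m=\prod_{a\ge2}\binom{n_a-1}{\ell_a-1}$ members of each family, and
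\begin{equation}\label{eq:density}
 \frac{m^2}{|\cL||\cR|}=\prod_{a\ge2}\frac{\ell_a(n_a-\ell_a+1)}{n_a^2}\ge\prod_{a\ge2}\frac{\lambda_a}{4n_a}.
\end{equation}

A \emph{state} is a set $S=A\cup\bar B$ with $(A,B)$ in $\cL\times\cR$ or in $\cR\times\cL$. States have size at most $d\ell$, and the set $\cQ$ of states satisfies $|\cQ|=2|\cL||\cR|\le(et)^{2d\ell}$. For each pair of items $(i,j)$ and $(i,w)$, join $S$ to $S'=S\sd(j\cup\bar w)$ whenever both are states. Label this edge by the pair and give it the sign $\Xi_{ij}\Xi'_{iw}$. Parallel edges are allowed. Each pair labels exactly $m^2$ edges, and for each of them $\ip{v_S,v_{S'}}=T_{jw}$ in \eqref{eq:C}. Therefore
\begin{equation}\label{eq:edges}
 m^2\ip{\Xi^\top\Xi',T}=\sum_{\text{edges }SS'}\operatorname{sign}(SS')\,\ip{v_S,v_{S'}}.
\end{equation}

Call a state $A\cup\bar B$ \emph{crowded} in row $i$ if more than $3K$ items of $\Xi$ in row $i$ act on $A$, or more than $3K$ items of $\Xi'$ in row $i$ act on $B$. Delete every edge that has an endpoint crowded in the row of its label. Given that an edge is present, its deletion requires one of four counts of other items to exceed $3K-1\ge2K$. By \eqref{eq:balance}, each count has mean and variance at most $K$. By Chebyshev's inequality, the expected number of deleted edges is at most $4m^2\Pi/K$. The remaining graph has the following property.
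\begin{equation}\label{eq:prune}
 \text{At any state, a given item occurs in the labels of at most $3K$ edges.}
\end{equation}

Let $W$ be the signed adjacency matrix of the remaining graph. By \eqref{eq:p} and \eqref{eq:density},
\[
 \delta:=\frac{m^2\Pi}{|\cL||\cR|}\ge4^{1-d}K^2\ell .
\]
Let $\Gamma$ be the diagonal matrix with entries $\Gamma_S=\deg(S)+\delta$, and put $\hat W=\Gamma^{-1/2}W\Gamma^{-1/2}$. Then $\E\tr\Gamma\le4m^2\Pi$. Since the $v_S$ are unit vectors, \eqref{eq:edges} implies
\begin{equation}\label{eq:cert}
 m^2\lev{\Xi^\top\Xi'}\le\#\{\text{deleted edges}\}+\tfrac12\spn{\hat W}\tr\Gamma .
\end{equation}

\subsection{Orienting the lifted graph}

Condition on the set of items. This fixes the graph, the matrix $\Gamma$ and the event $\cB$, and leaves the signs of the items independent and uniform. Let $q=\lceil2d\ell\log(et)\rceil$, so that $|\cQ|\le e^q$.

The nodes of the \emph{lifted graph} are the couples $(S,F)$, where $S$ is a state and $F$ is a set of at most $2q$ items. A remaining edge $SS'$ with label $\{f,f'\}$ joins $(S,F)$ to $(S',F\sd\{f,f'\})$ whenever both are nodes.

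\begin{lemma}\label{lem:orient}
On $\cB$, the lifted graph has an orientation in which all out-degrees are at most $L=C_d\,\ell K\log(eK)$.
\end{lemma}

\begin{proof}
Suppose first that $t<t_0\vee K^8$. The item of $\Xi$ in the label of an edge belongs to $F$ at exactly one endpoint. Orient the edge away from that endpoint. By \eqref{eq:prune}, out-degrees are at most $6qK\le C_d\,\ell K\log(eK)$.

Now let $t\ge t_0\vee K^8$. Define the \emph{span} of a node $(S,F)$ as the union of $S$ and the vertex sets of the items in $F$. It has size at most $d\ell+2q(d-1)\le u_*$. Consider an edge between $(S,F)$ and $(S',F')$ with label $\{f,f'\}$. The vertex sets of $f$ and $f'$ are disjoint, and their union is $S\sd S'$.

\emph{Edges that change the span.} Suppose that a vertex $x$ lies in the span of $(S,F)$ but not in that of $(S',F')$. Then $x$ belongs to one of the two items, say $f$. We have $x\notin S'$ and $f\notin F'$, so $x\in S$ and $f\in F$. No other item of $F$ contains $x$, since it would belong to $F'$ as well. Orient the edge away from $(S,F)$, choosing arbitrarily if both endpoints qualify. At the node $(S,F)$, the item $f$ is determined by the vertex $x\in S$. By \eqref{eq:prune}, at most $3K|S|$ such edges leave the node.

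\emph{Edges that preserve the span.} Fix a set $U$ with $|U|\le u_*$, and consider all items whose vertex set lies in $U$. Any set $F_0$ of these items, with vertex union $U_0$, satisfies
\[
 |F_0|\le\#\{\text{rows of }F_0\}+\ex(U_0)\le\#\{\text{rows of }F_0\}+10|U_0| .
\]
By Hall's theorem, we can assign each of the items either to its row or to one of its vertices, so that a row receives at most one item and a vertex at most ten. Fix one such assignment for each $U$.

Suppose that both endpoints of the edge have span $U$. Then the vertex sets of $f$ and $f'$ lie in $U$. The two items share a row, so at least one of them is assigned to a vertex $x$. Choose one that is. The vertex $x$ lies in exactly one of $S$ and $S'$, and we orient the edge away from that endpoint. A node $(S,F)$ determines $U$ and hence the assignment, under which at most $10|S|$ items go to vertices of $S$. By \eqref{eq:prune}, at most $30K|S|$ such edges leave the node.

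In total, out-degrees are at most $33d\ell K$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:signs}}

Assume $\cB$. Give each lifted edge over $SS'$ the weight $(\Gamma_S\Gamma_{S'})^{-1/2}$, and let $\tilde W$ be the resulting adjacency matrix. For a node $o=(S,F)$ write $\Gamma_o=\Gamma_S$. This number is at least $\delta$ and at least the degree of $o$. For any vector $\phi$, the Cauchy--Schwarz inequality over the oriented edges gives
\[
 |\ip{\phi,\tilde W\phi}|
 \le2\Big(\sum_{o\to o'}\frac{\phi_o^2}{\Gamma_o}\Big)^{1/2}\Big(\sum_{o\to o'}\frac{\phi_{o'}^2}{\Gamma_{o'}}\Big)^{1/2}
 \le2\sqrt{L/\delta}\;\norm{\phi}^2 .
\]
Expand $\tr\hat W^{2q}$ as a sum over closed walks and average over the signs. Only the walks that use every item an even number of times remain. Along such a walk, at most $2q$ items have been used an odd number of times at any moment, because each step changes the parity of two items. These walks therefore correspond exactly to the closed walks of the lifted graph that start at a node $(S,\emptyset)$. So
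\[
 \E_{\rm signs}\tr\hat W^{2q}=\sum_{S\in\cQ}(\tilde W^{2q})_{(S,\emptyset),(S,\emptyset)}\le e^q\big(2\sqrt{L/\delta}\big)^{2q}.
\]
By Jensen's inequality, $\E_{\rm signs}\spn{\hat W}\le4\sqrt{L/\delta}$ on $\cB$. Combining this with \eqref{eq:fail} and \eqref{eq:cert}, we obtain
\[
 \E\lev{\Xi^\top\Xi'}\le\Pi\Big(\frac5K+8\sqrt{L/\delta}\Big).
\]
Since $L/\delta\le C_d\log(eK)/K$, the proposition follows. \qed

\section{Proof of Theorem~\ref{thm:gram}}\label{app:gram}

\begin{lemma}\label{lem:noise}
Let $E\in\R^{n_1\times M}$ have independent centered entries with $\E E_{ij}^2\le\rho$ and $\E|E_{ij}|\le\rho$, where $K=\rho/\rho_\ell\ge1$. Then $\E\lev{\off(E^\top E)}\le C_d\,n_1M^2\rho^2K^{-1/4}$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:decouple} and then symmetrize each factor. At the cost of a factor $16$, it suffices to bound $\E\lev{E^\top E'}$ when the entries are symmetrically distributed.

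Let $B=K^{1/4}$, and set to zero all entries of absolute value larger than $B$. Since $\E[|E_{ij}|\,\I\{|E_{ij}|>B\}]\le\rho/B$, Lemma~\ref{lem:C} shows that this changes the expected norm by at most $2n_1M^2\rho^2/B$.

Given the truncated matrices, let $\Xi_{ij}$ equal $\operatorname{sign}(E_{ij})$ with probability $|E_{ij}|/B$ and zero otherwise. Define $\Xi'$ likewise, making all choices independently. Then $E^\top E'=B^2\,\E[\Xi^\top\Xi'\mid E,E']$. Proposition~\ref{prop:signs} applies with $p=\rho/B=K^{3/4}\rho_\ell$. As $\sqrt{\log(ex)/x}\le2x^{-1/3}$ for $x\ge1$, Jensen's inequality gives $\E\lev{E^\top E'}\le C_dB^2n_1M^2p^2K^{-1/4}$.
\end{proof}

Now let $E=Y-X$, and write
\[
 \off(Y^\top Y)-X^\top X=\off(E^\top E)+X^\top E+E^\top X-\diag(X^\top X+2X^\top E).
\]
Lemma~\ref{lem:noise} bounds the first term. The absolute entries of the last term have expected sum at most $3N\rho^2$, which contributes $3/M$ to $\E Z$. Below we use that $N\rho\ge K\sqrt{n_1n_2}$.

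\medskip\noindent\textbf{Cross terms.}
The two cross terms have the same norm. For $T$ as in \eqref{eq:C},
\begin{equation}\label{eq:cross}
 \ip{X^\top E,T}\le\sum_j\Big\lVert\sum_{i,w}X_{ij}E_{iw}v_{\bar w}\Big\rVert .
\end{equation}
Fix $j$. Split $[n_1]$ into $n_2$ groups of size at most $2n_1/n_2$, and aggregate the rows of each group $g$ by setting $\tilde E_{gw}=\sum_{i\in g}(X_{ij}/\rho)E_{iw}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:C}, the square of the $j$th summand in \eqref{eq:cross} is at most
\[
 \rho^2n_2\sum_g\Big\lVert\sum_w\tilde E_{gw}v_{\bar w}\Big\rVert^2
 \le\rho^2n_2\big(\fro{\tilde E}^2+\lev{\off(\tilde E^\top\tilde E)}\big).
\]
This bound does not depend on $T$. The matrix $\tilde E$ satisfies the hypotheses of Lemma~\ref{lem:noise} with $n_2$ in place of $n_1$, with $\tilde\rho=2\rho n_1/n_2$ in place of $\rho$, and with $2K\sqrt{n_1/n_2}\ge K$ in place of $K$. Also $n_2M\tilde\rho=2N\rho$ and $M\tilde\rho\ge K$. So the bound has expectation at most
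\[
 \rho^2(n_2M\tilde\rho)^2\Big(\frac1{M\tilde\rho}+C_dK^{-1/4}\Big)\le C_dN^2\rho^4K^{-1/4}.
\]
Taking square roots and summing over $j$ gives $\E\lev{X^\top E}\le C_d\,n_1M^2\rho^2K^{-1/8}$. This proves the bound on $\E Z$.

\medskip\noindent\textbf{Variance.}
Replacing $Y_{ij}$ by an independent copy $Y'_{ij}$ changes the numerator of $Z$ by at most $2|Y_{ij}-Y'_{ij}|\sum_{w\ne j}|Y_{iw}|$. This quantity has second moment at most $8\rho(4M^2\rho^2+M\rho)$. By the Efron--Stein inequality,
\[
 \Var Z\le\frac{4N\rho(4M^2\rho^2+M\rho)}{N^2M^2\rho^4}=\frac{16}{N\rho}+\frac{4n_1}{(N\rho)^2}\le\frac{20}{n_2}.
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

(i) As is usual for parity models (see, for example, \cite{SH}), we count sets of entries with a prescribed parity. Call a set $F$ of positions a \emph{witness} if $\prod_{e\in F}x_e=x_k(s)x_k(s')$ identically in the labels. Let $\Sigma_a=\sum_ix_a(i)$, so that $\sum_ex_e=\prod_a\Sigma_a$. The number of witnesses of size $t$ is at most
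\[
 \frac1{t!}\,\E\Big[x_k(s)x_k(s')\prod_a\Sigma_a^t\Big]
 \le\frac1{t!}\cdot\frac{\E\Sigma_k^{t+2}}{n_k(n_k-1)}\prod_{a\ne k}\E\Sigma_a^t .
\]
Here we used symmetry in $(s,s')$ and the fact that all moments of $\Sigma_a$ are nonnegative. We have $|\Sigma_a|\le n_a$ and $\E\Sigma_a^{2t}\le(2t-1)!!\,n_a^t\le(tn_a)^t$. Hence $\E\Sigma_a^{2t}\le(n_a(t\wedge n_a))^t$. Moreover, $\E\Sigma_k^4\le3n_k^2$ and $\prod_an_a(t\wedge n_a)\le(t/\rho_t)^2$. By the Cauchy--Schwarz inequality and $t!\ge(t/e)^t$, the count is at most $\sqrt3\,(e/\rho_t)^t/(n_k-1)$.

Let $\cA$ be the event that the support of $\beta$ contains a witness of size at most $D$. Since $\rho_t\ge\rho_D\ge e\rho$ for $t\le D$,
\[
 \Pr(\cA)\le\frac{\sqrt3}{n_k-1}\sum_{t=1}^D\Big(\frac{e\rho}{2\rho_t}\Big)^t\le\frac4{n_k}.
\]
Given $\beta$ and $\xi$, the function $f(\cY)$ is a linear combination of products $\prod_{e\in F}x_e$, where $F$ lies in the support of $\beta$ and $|F|\le D$. Outside $\cA$, each of these products is orthogonal to $x_k(s)x_k(s')$. Thus $|\E[f(\cY)x_k(s)x_k(s')]|\le\E[|f(\cY)|\,\I\{\cA\}]$, and the Cauchy--Schwarz inequality proves (i).

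\medskip
(ii) Encode the estimate as a sign vector $\hat x$, and condition on any internal randomness. Every function has coordinate degree at most $N$, and $\rho_N=\rho_\infty$. Applying (i) to $f=\hat x(s)\hat x(s')$ gives $\E\ip{\hat x,x_k}^2\le n_k+2n_k^{3/2}$. The claim follows because the misclassification rate equals $\frac12(1-|\ip{\hat x,x_k}|/n_k)$.

\medskip
(iii) We find many \emph{free} indices, whose labels cannot be inferred from the data. Let $\nu$ denote their number.

Suppose first that $k=1$ or $\rho M\ge1$. Call $s$ free if its slice is zero. Then $\nu$ is binomial, with success probability $(1-\rho/2)^{N/n_k}\ge e^{-\rho N/n_k}\ge e^{-1-\kappa_k}$. Changing the label of a free index does not change $\cY$.

Now suppose that $k\ge2$ and $\rho M<1$, so that $\kappa_k=n_1(\rho M)^2/n_k$. Call $s$ free if no row of $Y$ has nonzero entries both inside and outside the slice of $s$. Changing the label of a free $s$, together with the labels of all rows that have a nonzero entry in its slice, does not change $\cY$. A given row prevents $s$ from being free with probability at most $(\rho M)^2/(4n_k)=\kappa_k/(4n_1)\le1/4$. So $s$ is free with probability at least $e^{-\kappa_k}$. Deleting a row with $m$ nonzero entries changes $\nu$ by at most $m\,\I\{m\ge2\}$, whose square is at most $2m(m-1)$. The Efron--Stein inequality therefore gives $\Var\nu\le2n_1(\rho M/2)^2=n_k\kappa_k/2$.

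In both cases, $\E\nu\ge n_ke^{-1-\kappa_k}\ge n_k^{2/3}/e$ and $\Var\nu\le n_k(1+\log n_k)$. Hence $\nu\ge\frac12n_ke^{-1-\kappa_k}\to\infty$ with probability tending to one. The label changes described above commute and preserve the uniform law of the labels. So, given $\cY$, the labels of the free indices are independent and uniform. With probability tending to one, any estimator then misclassifies at least $\nu/3$ of them under each of the two label permutations. Its misclassification rate is at least $e^{-\kappa_k}/(6e)\ge e^{-\kappa_k}/20$. \qed

\end{document}
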